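\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{cite}
\usepackage[british]{babel}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lm}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{rmk}{Remark}[section]
\newtheorem{proposition}{Proposition}[section]
\allowdisplaybreaks
\numberwithin{equation}{section}

\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\Exp{{\mathbb E}}
\def\Pr{{\mathbb P}}
\def\1{{\mathbf 1}}
\def\eps{\varepsilon}
\def\cS{{\mathcal S}}
\def\cC{{\mathcal C}}
\def\cE{{\mathcal E}}
\def\F{{\mathcal F}}
\newcommand{\ud}{{\mathrm d}}
\newcommand{\dl}[1]{\frac{\ud #1}{#1}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{An integral test for recurrence of random walks in the quarter plane with arbitrary boundary jumps}
\author{Claude}
\date{Autonomous unpublished manuscript}

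\begin{document}
\maketitle

\begin{abstract}
We give a necessary and sufficient condition for recurrence of a random walk in the quarter plane with zero drift in the interior and arbitrary jump distributions on the two axes. The boundary jumps need have no moments and no tail regularity, so the reflection vectors on which the known classification rests need not exist. The condition is an explicit integral test involving the Laplace transforms of the two boundary laws. It is exact when the interior increment $\xi$ satisfies $\Exp[|\xi|^2\log^+|\xi|]<\infty$, and also for a class of interior increments with infinite variance. For regularly varying boundary jumps we also find the critical moment of passage times. The results hold for adapted processes in a wedge, which need not be Markov or homogeneous in the interior. The proof builds Lyapunov functions from a factorization of Wiener--Hopf type for the wedge.
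\end{abstract}

\section{Introduction}
\label{sec:intro}

For sums of independent, identically distributed random variables, the basic qualitative questions have answers that require no moments. Recurrence is decided by the integral test of Chung and Fuchs \cite{cf,spitzer}, and the direction of escape of a walk without a mean by the theorems of Kesten \cite{kesten} and Erickson \cite{erickson}. For spatially non-homogeneous walks, criteria of this generality are rare. The best known is Kemperman's criterion \cite{kemperman} for the oscillating random walk on $\Z$, which has one jump law on each half-line; see also \cite{rf,bremont}.

Hryniv, MacPhee, Menshikov and Wade \cite{hmmw} showed that semimartingale methods can handle non-integrable increments. Their main application was to walks on the strip $\Z^+\times\Z$, where $\Z^+:=\{0,1,2,\ldots\}$, that make heavy-tailed jumps from the boundary line. They gave sufficient conditions, in terms of tail exponents, for the boundary or the bulk to dominate. That analysis uses translation invariance along the strip. Here we consider the half-strip $\Z^+\times\Z^+$, that is, the quarter plane, where this invariance is lost and two boundaries compete. We seek a criterion as complete as those for independent sums.

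The classification of walks in the quarter plane is a central problem in the theory of non-homogeneous walks. For non-zero interior drift it goes back to Kingman \cite{kingman} and Malyshev \cite{malyshev}. The more delicate zero-drift case was treated by Fayolle, Malyshev and Menshikov \cite{fmm} and Asymont, Fayolle and Menshikov \cite{afm}, and passage-time moments by Aspandiiarov, Iasnogorodski and Menshikov \cite{aim}. The Brownian analogue is due to Varadhan and Williams \cite{vw,williams}. The answer is as follows. A linear map that makes the interior covariance isotropic turns the quarter plane into a wedge, of angle $\phi$, say. Let $\delta_j\in(0,\pi)$ be the angle between side $j$ of the wedge and the mean jump from that side. Then, given enough moments, the walk is recurrent if and only if $\delta_1+\delta_2\geq\pi$. More recently, da Costa, Menshikov and Wade \cite{dmw} treated the non-critical case for several boundary layers, assuming moments of order greater than $2$ in the interior and greater than $1$ on the boundary. As far as we know, every previous zero-drift classification needs finite interior variance and finite boundary means. Without these, the angles $\phi$, $\delta_1$ and $\delta_2$ are undefined.

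Our main result is a necessary and sufficient test for recurrence that is valid for \emph{all} boundary laws. One special case conveys its form. Suppose that the walk jumps perpendicularly away from axis $j$ by a random amount $N_j$, and write $m_j(x):=\Exp[N_j\wedge x]$ for the truncated mean familiar from Erickson's test. Then the walk is recurrent if and only if
\begin{equation}
\label{perp}
\int_1^\infty \frac{x^{1-\pi/\phi}}{m_1(x)\,m_2(x)}\,\ud x=\infty .
\end{equation}
For general jumps the test also records their direction at each scale. It contains the criterion $\delta_1+\delta_2\geq\pi$, and shows that this criterion can fail if the boundary jumps have only a first moment. The test extends to interior increments with infinite variance, for which $\phi$ is determined by the angular distribution of the large jumps. In queueing terms, the model describes two critically loaded queues in which an idle server triggers a batch of arrivals, or takes a vacation, whose size may have infinite mean.

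The proof is by Lyapunov functions, which we construct as mixtures of complex exponentials. Several ingredients have precedents. Turning boundary conditions into a multiplicative boundary value problem is the basis of the analytic approach to the quarter plane \cite{cb,fim}. Our factorization is modelled on the Spitzer--Baxter identity \cite{spitzer}, and our use of a product of two renewal-type measures on \cite{kemperman}. An integral test for a different problem, Brownian motion with a position-dependent reflection angle, appears in \cite{bm}. The main new steps here are a factorization obtained by sweeping a harmonic renewal measure onto the sides of the wedge, and a positivity estimate for the resulting oscillatory integrals.

\section{Main results}
\label{sec:results}

Fix $\phi\in(0,\pi)$ and set
\[ p:=\pi/\phi>1,\qquad \omega_1:=e^{-i\phi/2},\qquad \omega_2:=e^{i\phi/2},\qquad \kappa:=\cos(\phi/2). \]
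Each $z\in\C$ can be written uniquely as $x\omega_1+y\omega_2$ with $x=x(z)$ and $y=y(z)$ real. Define the wedge $W:=\{x\geq0,\,y\geq0\}$. On $W$ we have $\re z=\kappa(x+y)\geq\kappa|z|$.

Fix $B\in(0,\infty)$. Partition $W$ into Borel sets: an \emph{interior} $\cS_0$, two \emph{sides} $\cS_1\subseteq\{y\leq B\}$ and $\cS_2\subseteq\{x\leq B\}$, and a bounded \emph{corner} $\cC$. Let $(Z_t)_{t\in\Z^+}$ be a $W$-valued process adapted to a filtration $(\F_t)_{t\in\Z^+}$, with $Z_0$ non-random. Write $\Delta_t:=Z_{t+1}-Z_t$ and
\[ \Phi_t(u):=\Exp[e^{-u\re\Delta_t}-1\mid\F_t]. \]
We make three assumptions.
\begin{itemize}
\item[(A0)] Almost surely, $x(\Delta_t)\geq-B$ and $y(\Delta_t)\geq-B$ for all $t$, and $\limsup_{t\to\infty}|Z_t|=\infty$.
\item[(A1)] For $j=1,2$, on $\{Z_t\in\cS_j\}$ the conditional law of $\Delta_t$ given $\F_t$ is that of a fixed random variable $\zeta_j$, with $x(\zeta_j),y(\zeta_j)\geq-B$. If $\zeta_1$ is integrable then $y(\Exp\zeta_1)>0$, and if $\zeta_2$ is integrable then $x(\Exp\zeta_2)>0$.
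\item[(A2)] There is a non-decreasing function $\eps:(0,1]\to(0,\infty)$ with $\eps(0+)=0$ such that, a.s.\ on $\{Z_t\in\cS_0\}$,
\[ \bigl|\Exp[e^{-u\Delta_t}-1\mid\F_t]\bigr|\leq\eps(u)\,\Phi_t(u)\quad\text{for all }u\in(0,1]. \]
\end{itemize}

\begin{rmk}
\label{rmk:drift}
Assumption (A2) says that in the interior $Z_t$ is approximately a conformal martingale. It gives $\Phi_t\geq0$, so that $\Delta_t$ is conditionally integrable. Dividing by $u$ and letting $u\to0$ then shows that the interior drift is zero. In Section~\ref{sec:appl} we verify (A2) for walks with finite variance and for walks with regularly varying tails of index in $(1,2)$.
\end{rmk}

For $u>0$ let $A_j(u):=1-\Exp[e^{-u\zeta_j}]$. There is $u_0>0$ such that $A_j(u)\notin(-\infty,0]$ for $0<u\leq u_0$ (see the proof of Lemma~\ref{factor}). For such $u$, using the principal argument, define
\begin{equation}
\label{Ddef}
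D(u):=\frac{u^{\pi/\phi}}{|A_1(u)A_2(u)|^{1/2}}\,
\exp\left\{\frac1\phi\int_u^{u_0}\bigl(\arg A_1(v)-\arg A_2(v)\bigr)\dl v\right\}.
\end{equation}
Changing $u_0$ only multiplies $D$ by a constant. We call $Z_t$ \emph{recurrent} if $\liminf_{t\to\infty}|Z_t|\leq r_0$ a.s.\ for some constant $r_0$, and \emph{transient} if $|Z_t|\to\infty$ a.s. Our main result is the following.

\begin{theo}
\label{main}
Suppose that (A0)--(A2) hold, and that
\begin{equation}
\label{dini}
\int_0^1\eps(u)\dl u<\infty .
\end{equation}
Then $Z_t$ is recurrent if
\begin{equation}
\label{test}
\int_0^{u_0}D(u)\dl u=\infty,
\end{equation}
and is transient otherwise.
\end{theo}

Condition \eqref{dini} concerns the interior only. Without it, the test remains valid up to a slowly varying factor. Put $\cE(u):=\int_u^1\eps(v)\,\ud v/v$, so that $\cE(u)=o(\log(1/u))$ as $u\to0$. Theorem~\ref{main} is the case of the next result in which $\cE$ is bounded.

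\begin{theo}
\label{general}
Suppose that (A0)--(A2) hold. There is a constant $K\in(0,\infty)$ for which the following hold.
\begin{itemize}
\item[(i)] If $\int_0^{u_0}D(u)e^{-K\cE(u)}\,\ud u/u=\infty$, then $Z_t$ is recurrent.
\item[(ii)] If $\int_0^{u_0}D(u)e^{K\cE(u)}\,\ud u/u<\infty$, then $Z_t$ is transient.
\end{itemize}
\end{theo}

When the boundary laws are regular, one can define effective reflection angles. Consider the following condition.
\begin{itemize}
\item[(A3)] For $j=1,2$, $A_j(u)\sim c_ju^{\beta_j}L_j(1/u)$ as $u\to0$, where $c_j\in\C\setminus\{0\}$, $\beta_j\in(0,1]$, and $L_j$ is positive and slowly varying.
\end{itemize}
Under (A3), set
\begin{equation}
\label{angles}
\delta_1:=\frac{\beta_1\phi}2+\arg c_1,\qquad \delta_2:=\frac{\beta_2\phi}2-\arg c_2,\qquad \chi:=\frac{\delta_1+\delta_2-\pi}{\phi}.
\end{equation}

\begin{cor}
\label{regular}
Suppose that (A0)--(A3) hold. Then $Z_t$ is recurrent if $\chi>0$ and transient if $\chi<0$.
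\end{cor}
\begin{proof}
By \eqref{Ddef}, $D(u)=u^{-\chi+o(1)}$. Now apply Theorem~\ref{general}.
\end{proof}

\begin{rmk}
If $\zeta_j$ is integrable, then (A3) holds for side $j$ with $\beta_j=1$ and $c_j=\Exp\zeta_j$, and $\delta_j$ is the classical angle of Section~\ref{sec:intro}. If instead $\zeta_j$ points at a fixed angle $\vartheta\in[0,\phi]$ from side $j$, and $|\zeta_j|$ has a regularly varying tail of index $\beta_j<1$, then $\delta_j=\beta_j\vartheta$. Thus a non-integrable tail turns the effective reflection away from the corner.
\end{rmk}

Our last general result concerns the passage times $\tau_r:=\min\{t\in\Z^+:|Z_t|\leq r\}$. It needs a time scale for the interior.
\begin{itemize}
\item[(A4)] For some $\alpha\in(1,2]$, $\Phi_t(u)=u^{\alpha+o(1)}$ as $u\to0$ on $\{Z_t\in\cS_0\}$, uniformly in $t$ and the sample point.
\end{itemize}

\begin{theo}
\label{moments}
Suppose that (A0)--(A4) hold and $0<\chi<1$. (The inequality $\chi<1$ is automatic if $\zeta_1$ or $\zeta_2$ is non-integrable.)
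\begin{itemize}
\item[(i)] If $0<s<\chi/\alpha$, then $\Exp[\tau_r^s]<\infty$ for all sufficiently large $r$.
\item[(ii)] If $s>\chi/\alpha$ and $r>0$, then $\Exp[\tau_r^s]=\infty$ provided $|Z_0|$ is sufficiently large.
\end{itemize}
\end{theo}

For $\alpha=2$ and integrable boundary jumps, $\chi/2$ is the exponent found in \cite{aim,dmw}.

Section~\ref{sec:appl} applies these results to the quarter plane. The proofs for the present section are in Section~\ref{sec:proofs}, and those for the applications are in Section~\ref{sec:proofs2}. Throughout, $c$ and $C$ denote positive, finite, non-random constants that may change from line to line, and $f\asymp g$ means $cg\leq f\leq Cg$. Powers and logarithms take their principal values.

\section{Applications}
\label{sec:appl}

\subsection{Random walks in the quarter plane}

We consider the classical model, with no moment conditions on the boundary.
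\begin{itemize}
\item[(B0)] $(X_t,Y_t)$ is an irreducible Markov chain on an infinite subset of $\Z^+\times\Z^+$. Its increment has the law of $\xi_0$ on $\{x,y>0\}$, of $\xi_1$ on $\{x>0,y=0\}$, and of $\xi_2$ on $\{x=0,y>0\}$, and is arbitrary at the origin. All coordinates of the $\xi_j$ are at least $-1$. The second coordinate of $\xi_1$ and the first coordinate of $\xi_2$ are non-negative and not a.s.\ zero. Finally, $\Exp\xi_0=0$.
\end{itemize}
For the interior we assume one of the following. Each defines numbers $k>0$ and $\phi\in(0,\pi)$.
\begin{itemize}
\item[(B1)] The coordinates of $\xi_0$ have standard deviations $s_1,s_2\in(0,\infty)$ and correlation $\varrho\in(-1,1)$. Set $\alpha:=2$, $k:=s_1/s_2$ and $\phi:=\arccos(-\varrho)$.
\item[(B2)] $\Pr[|\xi_0|>r]$ is regularly varying with index $-\alpha$, where $\alpha\in(1,2)$. As $r\to\infty$, the law of $\xi_0/|\xi_0|$ given $|\xi_0|>r$ converges to a law $\varpi$ on the quarter circle that is not a point mass. Let $q=ke^{i\phi}$ be the root in the open upper half-plane of
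\begin{equation}
\label{root}
\int(w_1+qw_2)^\alpha\,\varpi(\ud w)=0 .
\end{equation}
\end{itemize}
We also use the following stronger versions.
\begin{itemize}
\item[(B1$'$)] (B1) holds and $\Exp[|\xi_0|^2\log^+|\xi_0|]<\infty$.
\item[(B2$'$)] (B2) holds, and $\xi_0$ can be coupled to lie within a bounded distance of $Rw$, where $R\geq0$ and $w$ are independent, $w$ has law $\varpi$, and $\Pr[R>r]=cr^{-\alpha}+O(r^{-\alpha-\gamma})$ for some $\gamma>0$.
\end{itemize}
Define $\Theta(x,y):=x\omega_1+ky\omega_2$, and put $Z_t:=\Theta(X_t,Y_t)$ and $\zeta_j:=\Theta\xi_j$.

\begin{proposition}
\label{verify}
Suppose that (B0) holds. Under (B2), equation \eqref{root} has exactly one root in the open upper half-plane. Under (B1) or (B2), $Z_t$ satisfies (A0)--(A2) and (A4). Under (B1$'$) or (B2$'$), $\eps$ can be chosen to satisfy \eqref{dini}.
\end{proposition}

Thus all the results of Section~\ref{sec:results} are available. In particular, Theorem~\ref{main} gives the following classification.

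\begin{theo}
\label{quarter}
Suppose that (B0) holds, together with (B1$'$) or (B2$'$). Then $(X_t,Y_t)$ is recurrent if and only if \eqref{test} holds.
\end{theo}

\subsection{Explicit criteria}

\begin{cor}
\label{cases}
Assume the conditions of Theorem~\ref{quarter}.
\begin{itemize}
\item[(i)] If $\xi_1=(0,N_1)$ and $\xi_2=(N_2,0)$, then the chain is recurrent if and only if \eqref{perp} holds.
\item[(ii)] If $\Exp[|\xi_j|\log^+|\xi_j|]<\infty$ for $j=1,2$, then the chain is recurrent if and only if $\delta_1+\delta_2\geq\pi$.
\item[(iii)] If $\xi_1$ and $\xi_2$ are both non-integrable and $\phi<\pi/2$, then the chain is transient.
\end{itemize}
\end{cor}

Under (B1), $\phi<\pi/2$ means $\varrho<0$. By (iii), a negatively correlated walk with two non-integrable boundaries is always transient. By (i), any positively correlated interior admits two non-integrable boundaries for which the walk is recurrent.

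The logarithmic moment in (ii) cannot be dropped. In the next example the interior law and both mean reflection vectors are fixed, and $\delta_1+\delta_2=\pi$.

\begin{proposition}
\label{example}
Let $\xi_0$ be a step of simple symmetric random walk, $\xi_1=(1,N)$ and $\xi_2=(1,-1)$. Suppose that $N\in\Z^+$ has $\Exp N=1$ and $\Pr[N>x]\sim b/(x\log^2x)$. Then the chain, on the quarter plane without the origin, is recurrent if $0<b<\pi$ and transient if $b>\pi$.
\end{proposition}

\begin{rmk}
We do not treat non-zero interior drift, interior coordinates with different tail indices, or sides made of several layers with different laws as in \cite{dmw}.
\end{rmk}

\section{Proofs for Section \ref{sec:results}}
\label{sec:proofs}

\subsection{Overview}

By (A2), the function $z\mapsto\re\int e^{-uz}Q(u)\,\ud u/u$ is almost harmonic in the interior for any weight $Q$. Its drift at the point $x\omega_1$ of side 1 is $-\re\int e^{-ux\omega_1}A_1(u)Q(u)\,\ud u/u$. If $A_1Q$ continues analytically to the ray $\arg u=\phi/2$, we can rotate the contour to that ray, where the exponential is positive. The sign of the drift is then decided by the argument of $A_1Q$. The same $Q$ must work for side 2 and the ray $\arg u=-\phi/2$.

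Lemmas \ref{cauchy} and \ref{factor} produce such a $Q$, with $|Q|$ comparable to $D$. Lemma~\ref{drift} perturbs it to obtain a submartingale or a supermartingale. For irregular laws we have no control of the sign of $\re Q$, and Lemma~\ref{positive} shows that the integral of $\re Q$ is nevertheless comparable to that of $|Q|$, up to an end term.

Replacing $\eps(u)$ by $\eps(u)+u$ changes $\cE$ by a bounded amount, so we assume from now on that $\eps(u)\geq u$.

\subsection{Preliminaries}

Call a measure $\nu$ on $[0,\infty)$ \emph{moderate} if $\nu[0,1]\leq C_0$ and $\nu(s,2s]\leq C_0$ for all $s\geq1$ and some $C_0<\infty$. Write $\hat\nu(\theta):=\int e^{-\theta x}\nu(\ud x)$.

\begin{lm}
\label{moderate}
Let $\nu$ be moderate, and let $U:=\sum_{n\geq0}\nu^{*n}/n!$, so that $\hat U=e^{\hat\nu}$. The following hold, with constants depending only on $C_0$ and $\phi$.
\begin{itemize}
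\item[(i)] $\hat\nu(\theta)=\nu[0,1/|\theta|]+O(1)$ for $0<|\theta|\leq1$ and $|\arg\theta|\leq\phi/2$.
\item[(ii)] $\int_u^v\im\hat\nu(s\omega_1)\,\ud s/s=\frac\phi2\,\nu(1/v,1/u]+O(1)$ for $0<u\leq v\leq1$.
\item[(iii)] $U[0,s]\asymp e^{\nu[0,s]}$ for $s\geq1$.
\end{itemize}
\end{lm}
\begin{proof}
Suppose that $|h(s)-1|\leq Cs$ and $|h(s)|\leq Ce^{-\kappa s}$ for $s\geq0$. Summing over dyadic intervals gives $\int h(ux)\nu(\ud x)=\nu[0,1/u]+O(1)$ for $u\leq1$. For (i), take $h(s)=e^{-s\theta/|\theta|}$. For (ii), use Fubini's theorem and take
\[ h(s)=\frac2\phi\int_s^\infty e^{-\kappa t}\sin\bigl(t\sin(\phi/2)\bigr)\dl t , \]
for which $h(0)=1$.

The upper bound in (iii) holds since $\nu^{*n}[0,s]\leq\nu[0,s]^n$. For the lower bound, note that $\hat U(\theta)\leq U[0,s]+e^{-\theta s/2}\hat U(\theta/2)$, and that $\hat U(\theta/2)\leq C\hat U(\theta)$ for $0<\theta\leq1$, by (i). Hence, for a large constant $s_0$ and $s\geq s_0$, we have $U[0,s]\geq\frac12\hat U(s_0/s)\geq ce^{\nu[0,s]}$. For $s\leq s_0$ use $U[0,s]\geq1$.
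\end{proof}

Given $u_0\in(0,1/2]$, let $\Sigma_1:=\{u:0<|u|\leq u_0,\ 0\leq\arg u\leq\phi/2\}$, and let $\Sigma_2$ be its complex conjugate. The \emph{outer edge} of $\Sigma_j$ is the part on which $|\arg u|=\phi/2$. A function is \emph{holomorphic} on $\Sigma_j$ if it is continuous there and analytic in the interior. A function $T$ is \emph{doubling} if $|T(u)|\asymp|T(u')|$ whenever $1/2\leq|u/u'|\leq2$.

\begin{lm}
\label{cauchy}
Let $g:(0,\infty)\to\C$ be continuously differentiable and vanish on $[1,\infty)$. Suppose that $|g(u)|+u|g'(u)|\leq\gamma(u)$, where $\gamma$ is bounded and $\gamma(0+)=0$. Put
\[ \Lambda(u):=\frac1\phi\int_u^1\im g(v)\dl v . \]
For $j=1,2$ there is a holomorphic function $G_j$ on $\Sigma_j$, real on the outer edge, such that $G_1-G_2=g$ on $(0,u_0]$. Moreover, $G_j(u)-\Lambda(|u|)$ is bounded and tends to $0$ as $u\to0$, with bounds depending only on $\gamma$ and $\phi$.
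\end{lm}
\begin{proof}
Set $h(s):=g(s^{1/p})$. For $w=u^p$ with $u\in\Sigma_j$ not real, define
\[ G_j(u):=\frac1{2\pi i}\int_0^\infty\left(\frac{h(s)}{s-w}-\frac{\overline{h(s)}}{s+w}\right)\ud s . \]
On the outer edges $w$ is imaginary, so the two fractions are conjugate and $G_j$ is real. By the Sokhotski--Plemelj formula, $G_1$ and $G_2$ extend continuously to $(0,u_0]$, where their difference is $g$.

To estimate $G_j$, note that $\re w\geq0$. The range $s<|w|/2$ contributes $O(\sup_{s\leq|w|}|h(s)|)$. On the range $|w|/2\leq s\leq2|w|$, replace $h(s)$ by $h(|w|)$. Since $|s-|w||\leq|s\pm w|$, the error is $O(\sup_{s\leq2|w|}s|h'(s)|)$. What remains is $O(|h(|w|)|)$, because the integrals of $1/(s\pm w)$ over this range are bounded. For $s>2|w|$ the integrand is $2i\im h(s)/s+O(|h(s)||w|/s^2)$. Hence $G_j(u)$ differs from $\pi^{-1}\int_{|w|}^\infty\im h(s)\,\ud s/s=\Lambda(|u|)$ by terms that are bounded and tend to $0$.
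\end{proof}

\subsection{Technical results}

We state the factorization for side 1. The parameter $\eta$ is a regularization, which is needed when the integral in \eqref{test} diverges.

\begin{lm}
\label{factor}
Suppose that (A1) holds. There are constants $\lambda<p$ and $\delta<\pi$ such that the following is true for all sufficiently small $u_0$. For each $\eta\in[0,1/2]$ there are a number $\rho\in(0,1]$, a moderate measure $\nu$, a zero-free holomorphic function $T$ on $\Sigma_1$, and a continuously differentiable function $g$ on $(0,2u_0]$, such that
\begin{equation}
\label{WH}
\bigl(1-\rho\,\Exp[e^{-u\zeta_1}]\bigr)\,e^{\hat\nu(u\omega_2)}=T(u)\,e^{g(u)},\qquad 0<u\leq u_0 .
\end{equation}
They have the following properties, with all bounds uniform in $\eta$.
\begin{itemize}
\item[(a)] $|g(u)|+u|g'(u)|$ is bounded and tends to $0$ as $u\to0$.
\item[(b)] $\nu[0,1]\leq C$, and $\nu(s,s']\leq\lambda\log(s'/s)+C$ for $1\leq s\leq s'$.
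\item[(c)] $T$ is doubling, $|T(u_0)|\asymp1$, and $\arg T\in[0,\delta]$ on the outer edge.
\item[(d)] $|1-\rho\,\Exp[e^{-u\re\zeta_1}]|\leq C|1-\rho\,\Exp[e^{-u\zeta_1}]|$ for $0<u\leq u_0$.
\item[(e)] If $\eta>0$ then $\nu$ is finite. As $\eta\downarrow0$, $\nu[0,s]$ and $g(u)$ converge pointwise to their values at $\eta=0$.
\item[(f)] If $\eta=0$, then $\rho=1$, $T>0$ on the outer edge, and
\[ \nu[0,1/u]+\frac1\phi\int_u^{u_0}\im g(v)\dl v=-\frac12\log|A_1(u)|+\frac1\phi\int_u^{u_0}\arg A_1(v)\dl v+O(1). \]
\item[(g)] If $\eta=0$ and $\Exp|\zeta_1|=\infty$, then $\nu[0,1/u]\leq-\log|A_1(u)|+C\leq\log(1/u)+C$.
\end{itemize}
\end{lm}
\begin{proof}
\emph{The integrable case.} Write $m:=\Exp\zeta_1=|m|\omega_1e^{i\delta}$, where $\delta\in(0,\pi)$ by (A1). Take $\rho:=1$, $\lambda:=\delta/\phi$ and $\nu(\ud x):=\lambda(e^{-\eta x}-e^{-x})\,\ud x/x$. Then $e^{\hat\nu(\theta)}=(\theta+1)^\lambda(\theta+\eta)^{-\lambda}$, so \eqref{WH} holds with
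\[ T(u):=mu\,(u\omega_2+\eta)^{-\lambda},\qquad g(u):=\log\frac{A_1(u)}{mu}+\lambda\log(1+u\omega_2). \]
By dominated convergence, $A_1(u)/u$ and $A_1'(u)$ both tend to $m$ as $u\to0$. This gives (a) and (d). On $\Sigma_1$ we have $|u\omega_2+\eta|\asymp|u|+\eta$, since $\phi<\pi$. Also
\[ \arg T(s\omega_2)=\delta-\lambda\arg(se^{i\phi}+\eta)\in[0,\delta], \]
and this is $0$ if $\eta=0$. Thus (c) holds, and (b) and (e) are clear. For small $u$,
\[ \arg A_1(u)=\delta-\phi/2+\im g(u)+O(u)\in(-\pi,\pi). \]
Since $|A_1(u)|\asymp u$, and $\nu[0,1/u]=\lambda\log(1/u)+O(1)$ when $\eta=0$, we obtain (f).

\emph{The non-integrable case.} Take $\rho:=1-\eta$, $\lambda:=1$ and $\delta:=0$. Let $b:=2\kappa B+1$ and $\zeta:=\zeta_1+b$, so that $\zeta\in W$ and $\re\zeta\geq1$. Put
\[ A(u):=1-\rho\,\Exp[e^{-u\zeta}],\qquad a_\eta(u):=1-\rho\,\Exp[e^{-u\re\zeta}]. \]
The function $a_\eta$ is positive, increasing and concave. Moreover $a_\eta\geq a_0$, and $a_0(u)/u\to\infty$ as $u\to0$. Since $\re\zeta\geq\kappa|\zeta|$ and $se^{-s}\leq1-e^{-s}$,
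\begin{equation}
\label{Abounds}
a_\eta(u)\leq\re A(u)\leq|A(u)|\leq Ca_\eta(u),\qquad u|A'(u)|\leq Ca_\eta(u).
\end{equation}
Define $g$, for small $u$, by
\[ g(u):=\log\frac{1-\rho\,\Exp[e^{-u\zeta_1}]}{A(u)}=\log\left(e^{bu}-\frac{e^{bu}-1}{A(u)}\right). \]
By \eqref{Abounds}, $|g(u)|+u|g'(u)|\leq Cu/a_0(u)$, which gives (a). Property (d) holds because its left-hand side is $a_\eta(u)+O(u)$. When $\eta=0$ we have $\arg A_1=\arg A+\im g$, with $|\arg A|<\pi/2$.

It remains to factorize $A$. Let $S_n$ be a sum of $n$ independent copies of $\zeta$, and let $N:=\sum_{n\geq1}n^{-1}\rho^n\,\Pr[S_n\in\cdot\,]$. This measure is supported on $W\cap\{\re z\geq1\}$, and
\[ -\log A(u)=\int e^{-uz}N(\ud z),\qquad -\log a_\eta(u)=\int e^{-u\re z}N(\ud z). \]
By concavity,
\[ \int\bigl(e^{-u\re z}-e^{-2u\re z}\bigr)N(\ud z)=\log\frac{a_\eta(2u)}{a_\eta(u)}\leq\log2 . \]
Hence $N(s<|z|\leq2s)\leq C$ for all $s>0$.

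Let $h_z$ be the law of the point at which planar Brownian motion started from $z\in W$ first meets $\partial W$. The function $z\mapsto e^{-uz}$ is bounded and analytic on $W$, so $e^{-uz}=\int e^{-uw}h_z(\ud w)$. The map $w\mapsto w^p$ sends $W$ to a half-plane and $h_z$ to a Cauchy law. Therefore
\[ h_z(|w|\geq s|z|)+h_z(|w|\leq|z|/s)\leq Cs^{-p},\qquad s\geq1 . \]
Let $\nu'$ and $\nu$ be the restrictions of $\int h_z\,N(\ud z)$ to the rays through $\omega_1$ and $\omega_2$ respectively, viewed as measures on $[0,\infty)$. The last two bounds show that they are moderate, uniformly in $\eta$. By construction,
\begin{equation}
\label{sweep}
-\log A(u)=\hat\nu'(u\omega_1)+\hat\nu(u\omega_2),
\end{equation}
where $\hat\nu'$ denotes the transform of $\nu'$. So \eqref{WH} holds with $T(u):=\exp\{-\hat\nu'(u\omega_1)\}$. For $u\in\Sigma_1$ we have $\arg(u\omega_1)\in[-\phi/2,0]$, and $u\omega_1>0$ on the outer edge. Thus $T$ is holomorphic, it is positive on the outer edge, and it satisfies (c) by Lemma~\ref{moderate}(i).

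Taking real parts in \eqref{sweep} gives
\begin{equation}
\label{sum}
(\nu+\nu')[0,1/u]=-\log|A(u)|+O(1)=-\log a_\eta(u)+O(1),\qquad 0<u\leq1 .
\end{equation}
This gives (g) and, by concavity of $a_\eta$, also (b). Taking imaginary parts and using Lemma~\ref{moderate}(ii) gives
\[ \frac1\phi\int_u^{u_0}\arg A(v)\dl v=\frac12(\nu-\nu')[0,1/u]+O(1). \]
Together with \eqref{sum}, this proves (f). Finally, $N$ is finite when $\eta>0$ and increases as $\eta\downarrow0$, so (e) holds.
\end{proof}

Write $\rho_1,\nu_1,T_1,g_1$ for the objects just constructed. Applying the lemma to $\overline{\zeta_2}$ and conjugating, we obtain $\rho_2,\nu_2,T_2,g_2$, with $T_2$ holomorphic on $\Sigma_2$ and
\[ \bigl(1-\rho_2\,\Exp[e^{-u\zeta_2}]\bigr)\,e^{\hat\nu_2(u\omega_1)}=T_2(u)\,e^{g_2(u)} . \]
Fix $u_0$, $\lambda$ and $\delta$ that serve for both sides. Let $g$ be the product of $g_1-g_2$ and a fixed smooth function that equals $1$ on $(0,u_0]$ and $0$ on $[2u_0,\infty)$. Let $\Lambda,G_1,G_2$ be given by Lemma~\ref{cauchy} for this $g$.

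To absorb the error in (A2), we use the function
\[ H(u):=\int_0^1\frac{\eps(v)}{u+v}\,\ud v,\qquad u\in\Sigma_1\cup\Sigma_2 . \]
Splitting the integral at $v=|u|$ shows that $H(u)=\cE(|u|)+o(1)$ as $u\to0$. Keeping only the range $s/\kappa\leq v\leq2s/\kappa$ gives
\begin{equation}
\label{imH}
-\im H(s\omega_2)=\int_0^1\frac{s\sin(\phi/2)\,\eps(v)}{|s\omega_2+v|^2}\,\ud v\geq c\,\eps(s/\kappa),\qquad 0<s\leq\kappa u_0 .
\end{equation}
For $K>0$, a sign $\varsigma$, and $a\in[0,p]$, define on $(0,u_0]$ the weight
\begin{equation}
\label{Qdef}
Q(u):=u^{p-a}\exp\bigl\{\hat\nu_1(u\omega_2)+\hat\nu_2(u\omega_1)+G_1(u)-g_1(u)-\varsigma KH(u)\bigr\}.
\end{equation}
Since $G_1-g_1=G_2-g_2$, this treats the two sides symmetrically. By Lemmas \ref{moderate} and \ref{cauchy}, uniformly in $\eta$ and $a$,
\begin{equation}
\label{Qsize}
|Q(u)|\asymp u^{p-a}\exp\bigl\{\nu_1[0,1/u]+\nu_2[0,1/u]+\Lambda(u)-\varsigma K\cE(u)\bigr\}.
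\end{equation}
In particular $Q$ is doubling. Note that $\Lambda(u)=o(\log(1/u))$. By Lemma~\ref{factor}(f),
\begin{equation}
\label{QD}
|Q(u)|\asymp u^{-a}D(u)e^{-\varsigma K\cE(u)}\quad\text{when }\eta=0 .
\end{equation}

Put $J(v):=\int_0^v|Q(u)|\,\ud u/u$. We use two regimes of the parameters:
\begin{itemize}
\item[(R)] $\varsigma=1$, $a=0$ and $\eta>0$;
\item[(T)] $\varsigma=-1$, $\eta=0$, and $a\in[0,p]$ is such that $J(u_0)<\infty$.
\end{itemize}
In regime (R) we also have $J(u_0)<\infty$, since then $\nu_1,\nu_2$ are finite and $|Q(u)|=u^{p+o(1)}$. For $u_1\in(0,\kappa u_0]$, our Lyapunov function is
\begin{equation}
\label{fdef}
f(z):=\int_0^{u_1}\Bigl\{\re\bigl(e^{-uz}Q(u)\bigr)+\varsigma\,\eps(u)\,e^{-u\re z}\,|Q(u)|\Bigr\}\dl u .
\end{equation}
It is bounded on $W$ and tends to $0$ as $|z|\to\infty$. Let $\rho(z):=\rho_j$ for $z\in\cS_j$, $j=1,2$, and $\rho(z):=1$ otherwise.

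\begin{lm}
\label{drift}
Suppose that (A0)--(A2) hold. There exist $K$, $u_1$ and $r_0$, not depending on $\eta$ or $a$, such that in both regimes, a.s.,
\[ \varsigma\bigl(\rho(Z_t)\,\Exp[f(Z_{t+1})\mid\F_t]-f(Z_t)\bigr)\geq0\quad\text{on }\{|Z_t|>r_0\}. \]
\end{lm}
\begin{proof}
Write $z=Z_t$. Taking $r_0$ large, we may ignore the corner. For $z\in\cS_0$ the expression equals
\[ \int_0^{u_1}\Bigl\{\varsigma\re\bigl(e^{-uz}Q(u)\,\Exp[e^{-u\Delta_t}-1\mid\F_t]\bigr)+\eps(u)\,e^{-u\re z}\,|Q(u)|\,\Phi_t(u)\Bigr\}\dl u, \]
and the integrand is non-negative by (A2).

By symmetry it remains to treat $z=x\omega_1+y\omega_2\in\cS_1$, so that $0\leq y\leq B$. By \eqref{WH},
\[ F(u):=\bigl(1-\rho_1\Exp[e^{-u\zeta_1}]\bigr)Q(u)=u^{p-a}\,T_1(u)\exp\bigl\{\hat\nu_2(u\omega_1)+G_1(u)-\varsigma KH(u)\bigr\}. \]
The right-hand side extends $F$ holomorphically to $\Sigma_1$. We will choose $K$ first, and then $u_1$ small depending on $K$. In particular we require that $K|H(u)-H(u')|\leq1$ whenever $|u|,|u'|\leq u_1$ and $1/2\leq|u/u'|\leq2$. Then $F$ is doubling on $\Sigma_1\cap\{|u|\leq u_1\}$, with constants independent of $K$, $\eta$ and $a$. In the rest of the proof $c$ and $C$ are independent of these three parameters and of $u_1$.

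Set
\[ I(x):=\int_0^{u_1}e^{-sx}\,\eps(s/\kappa)\,|F(s)|\dl s . \]
By Lemma~\ref{factor}(d), the bound $\re z\geq\kappa x$, and the substitution $s=\kappa u$, the second term in \eqref{fdef} contributes at most $CI(x)$ in absolute value to $\rho_1\Exp[f(z+\zeta_1)]-f(z)$.

The first term contributes $-\re\int_0^{u_1}e^{-uz}F(u)\,\ud u/u$. We move this integral to the outer edge $u=s\omega_2$. Small arcs about $0$ are negligible: $|F(u)|\leq C|Q(|u|)|$, and this tends to $0$ because $Q$ is doubling and $J(u_0)<\infty$. The arc $|u|=u_1$ contributes at most $C'e^{-\kappa u_1x}$, where $C'$ does not depend on $\eta$ or $a$. On the outer edge, $u^p=is^p$ and $uz=sx+sye^{i\phi}$, while $\hat\nu_2(u\omega_1)$ and $G_1(u)$ are real. Hence there
\[ -\re\bigl(e^{-uz}F(u)\bigr)=|e^{-uz}F(u)|\sin\vartheta(s), \]
where
\[ \vartheta(s):=\arg T_1(s\omega_2)-\frac{a\phi}2-\varsigma K\im H(s\omega_2)-sy\sin\phi . \]
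In regime (R), $a=0$ and $\arg T_1\in[0,\delta]$. In regime (T), $\arg T_1=0$ and $a\phi/2\in[0,\pi/2]$. Recall \eqref{imH}, that $\eps(s/\kappa)\geq s$, and that $\im H(u)\to0$. It follows that, for $K$ large and then $u_1$ small, in both regimes
\[ cK\eps(s/\kappa)\leq\varsigma\vartheta(s)\leq\tfrac12\bigl(\pi+\max\{\delta,\pi/2\}\bigr)<\pi,\qquad 0<s\leq u_1 . \]
Thus $\varsigma\sin\vartheta(s)\geq cK\eps(s/\kappa)$. Also $|e^{-uz}F(u)|\geq ce^{-sx}|F(s)|$. Combining the estimates,
\[ \varsigma\bigl(\rho_1\Exp[f(z+\zeta_1)]-f(z)\bigr)\geq(cK-C)I(x)-C'e^{-\kappa u_1x}. \]
Now fix $K$ with $cK-C\geq1$, and then fix $u_1$. The value $|F(u_1)|$ is bounded below uniformly in $\eta$ and $a$, so by doubling $|F(s)|$ is bounded below by a fixed multiple of a power of $s$. Since $\eps(s/\kappa)\geq s$, it follows that $I(x)$ is bounded below by a fixed multiple of a power of $1/x$ for large $x$. So the last display is positive for all $x$ beyond a threshold that does not depend on $\eta$ or $a$.
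\end{proof}

From now on $K$, $u_1$ and $r_0$ are fixed as in Lemma~\ref{drift}. The next lemma is the positivity estimate.

\begin{lm}
\label{positive}
There exist $c$, $C$ and $u_2\in(0,u_1]$, not depending on $\eta$ or $a$, such that in both regimes
\[ \re\int_0^vQ(u)\dl u\geq cJ(v)-C|Q(v)|,\qquad 0<v\leq u_2 . \]
\end{lm}
\begin{proof}
All estimates in this proof are uniform in $\eta$ and $a$. Let
\[ \mu_j(\ud x):=\nu_j(\ud x)+\frac a2(1-e^{-x})\dl x,\qquad U_j:=\sum_{n\geq0}\frac{\mu_j^{*n}}{n!}. \]
The $\mu_j$ are moderate. Let $\Pi$ be the image of $U_2(\ud x)\,U_1(\ud y)$ under $(x,y)\mapsto x\omega_1+y\omega_2$. Then $Q=\ell P$, where
\[ P(u):=u^p\,e^{\hat\mu_1(u\omega_2)+\hat\mu_2(u\omega_1)}=u^p\int e^{-uz}\,\Pi(\ud z),\qquad
\ell(u):=\frac{e^{G_1(u)-g_1(u)-\varsigma KH(u)}}{|1+u\omega_1|^a}. \]
We have $\ell(u)=\exp\{\Lambda(u)-\varsigma K\cE(u)+o(1)\}$. Hence, for each fixed $M>1$,
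\begin{equation}
\label{slow}
\sup_{v/M\leq u\leq v}\left|\frac{\ell(u)}{|\ell(v)|}-1\right|\to0\quad\text{as }v\to0 .
\end{equation}
By Lemma~\ref{moderate}(i),
\begin{equation}
\label{Psize}
|P(v)|\asymp v^pe^{\mu_1[0,1/v]+\mu_2[0,1/v]},\qquad v^p\int e^{-\kappa v|z|/2}\,\Pi(\ud z)\leq C|P(v)| .
\end{equation}

We first write the integral of $P$ over a block as a non-negative term plus a telescoping term. For $z\in W$ and $v>0$,
\[ \int_0^ve^{-uz}u^{p-1}\,\ud u=\Gamma(p)z^{-p}\,\1\{|z|>1/v\}+O\bigl(v^pe^{-\kappa v|z|/2}\bigr). \]
This is trivial if $|z|\leq1/v$, and otherwise follows by bounding the integral over $(v,\infty)$. Let $b(v)$ be the real part of the $\Pi$-integral of the error term. By \eqref{Psize}, $|b(v)|\leq C|P(v)|$. By Fubini's theorem,
\begin{equation}
\label{block}
\re\int_{v/M}^vP(u)\dl u=V(v)+b(v)-b(v/M),
\end{equation}
where
\[ V(v):=\Gamma(p)\int_{1/v<|z|\leq M/v}\re(z^{-p})\,\Pi(\ud z). \]
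The integrand here is non-negative, because $p|\arg z|\leq\pi/2$ on $W$.

Call $v$ \emph{good} if $|P(v/M)|\geq|P(v)|/4$. We claim that, if $M$ is a sufficiently large constant, then
\begin{equation}
\label{good}
V(v)\geq c|P(v)|\quad\text{for all good }v .
\end{equation}
Let $v$ be good, and put $s=1/v$ and $n_j:=\mu_j(s,Ms]$. By \eqref{Psize}, $n_1+n_2\geq p\log M-C$. By Lemma~\ref{factor}(b), $|n_1-n_2|\leq\lambda\log M+C$. Here $C$ does not depend on $M$. Hence $n_j\geq\frac12(p-\lambda)\log M-C$ for both $j$. Since $\lambda<p$, Lemma~\ref{moderate}(iii) gives, for $M$ large,
\[ U_j(s/\kappa,Ms/2]\geq(ce^{n_j}-C)\,e^{\mu_j[0,s]}\geq e^{\mu_j[0,s]} . \]
Fix such an $M$. If $x,y\in(s/\kappa,Ms/2]$, then $z=x\omega_1+y\omega_2$ satisfies $s<|z|\leq Ms$, and $z/s$ lies in a fixed compact subset of the open wedge. So $\re(z^{-p})\geq cs^{-p}$, and \eqref{good} follows from \eqref{Psize}.

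Now put $v_n:=vM^{-n}$, $\ell_n:=|\ell(v_n)|$, $d_n:=|Q(v_n)|$, and $S:=\sum_{n\geq0}d_n$. By doubling, $S\asymp J(v)<\infty$. By \eqref{slow} and \eqref{block}, as $v\to0$,
\[ \re\int_0^vQ(u)\dl u=\sum_{n\geq0}\ell_nV(v_n)+\sum_{n\geq0}\ell_n\bigl(b(v_n)-b(v_{n+1})\bigr)+o(S). \]
The second sum equals $\ell_0b(v_0)+\sum_{n\geq1}(\ell_n-\ell_{n-1})b(v_n)$, which is $O(d_0)+o(S)$. By \eqref{good}, the first sum is at least $cS'$, where $S'$ is the sum of the $d_n$ over good $v_n$. We always have $d_{n+1}\leq Cd_n$. If $v$ is small and $v_n$ is not good, then $d_{n+1}\leq d_n/2$. Therefore $S-d_0\leq S/2+CS'$, which gives $S'\geq cS-Cd_0$ and completes the proof.
\end{proof}

\subsection{Proofs of results in Section \ref{sec:results}}

\begin{proof}[Proof of Theorem \ref{general}(i).]
Use regime (R), and let $\eta\downarrow0$. By \eqref{Qsize}, \eqref{QD}, Lemma~\ref{factor}(e) and Fatou's lemma, the hypothesis gives $J(u_1)\to\infty$. On compact subsets of $(0,u_1]$, $|Q|$ is bounded uniformly in $\eta$. So the probability measures $|Q(u)|\,\ud u/(uJ(u_1))$ on $(0,u_1]$ concentrate at $0$. Since $\eps(0+)=0$, it follows that, uniformly for $z$ in bounded subsets of $W$,
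\[ f(z)=I_\eta+o(J(u_1)),\qquad\text{where }I_\eta:=\re\int_0^{u_1}Q(u)\dl u . \]
By Lemma~\ref{positive}, $I_\eta\geq cJ(u_1)-C$. Hence $I_\eta>0$ for small $\eta$, and $f_\eta:=f/I_\eta$ tends to $1$ uniformly on bounded sets.

Fix $n\in\Z^+$ and let $\tau:=\min\{t\geq n:|Z_t|\leq r_0\}$. By Lemma~\ref{drift},
\[ f_\eta(Z_{t\wedge\tau})\prod_{n\leq s<t\wedge\tau}\rho(Z_s),\qquad t\geq n, \]
is a bounded submartingale. On $\{\tau=\infty\}$ its limit is $0$, because $\limsup|Z_t|=\infty$ and $f_\eta$ vanishes at infinity. Therefore
\[ f_\eta(Z_n)\leq\Pr[\tau<\infty\mid\F_n]\,\sup_{z\in W,\,|z|\leq r_0}|f_\eta(z)| . \]
Letting $\eta\downarrow0$ along a sequence gives $\tau<\infty$ a.s. Since $n$ was arbitrary, $Z_t$ is recurrent.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}(ii).]
Use regime (T). We show that, for a suitable $a$, $f$ is bounded away from zero on each of a sequence of slabs
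\[ W_v:=\{z\in W:1/v\leq\re z\leq1/v+2B\} \]
with $v\to0$. For $z\in W_v$ and $v\leq u_2$ we have $|z|\leq C/v$, and so
\[ \left|f(z)-\re\int_0^vQ(u)\dl u\right|\leq\int_0^v\Bigl(\frac{Cu}v+\eps(v)\Bigr)|Q(u)|\dl u+C\int_v^{u_1}e^{-u/v}|Q(u)|\dl u . \]
Split the first integral on the right at $\theta v$, where $\theta\in(0,1)$, and use doubling. This bounds the right-hand side by $(C\theta+\eps(v))J(v)+C_\theta|Q(v)|$. Choosing $\theta$ small and applying Lemma~\ref{positive}, we find constants $c_*,C_*>0$, not depending on $a$, such that for all small $v$
\begin{equation}
\label{slab}
\inf_{W_v}f\geq c_*J(v)-C_*|Q(v)| .
\end{equation}

Let $\gamma:=c_*/(4C_*)$. Let $a_*$ be the supremum of those $a\geq0$ for which $\int_0^{u_0}u^{-a}D(u)e^{K\cE(u)}\,\ud u/u$ is finite. By hypothesis $a=0$ qualifies. By \eqref{Qsize} and \eqref{QD}, $D(u)\geq u^{p+o(1)}$, so $a_*\leq p$. Fix a qualifying $a$ with $a>a_*-\gamma$.

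We claim that $|Q(v)|\leq2\gamma J(v)$ for arbitrarily small $v$. Otherwise $vJ'(v)>2\gamma J(v)$ near $0$, so that $J(v)=O(v^{2\gamma})$. Then $\int_0^{u_0}u^{-\gamma}|Q(u)|\,\ud u/u<\infty$, which contradicts $a+\gamma>a_*$. For the values of $v$ in the claim, \eqref{slab} gives $\inf_{W_v}f\geq c_*J(v)/2>0$.

Fix such a $v$ with $1/v>r_0$. For large $R$, let $\sigma_R:=\min\{t:|Z_t|\geq R\}$, which is finite a.s. Let $\tau$ be the first time after $\sigma_R$ at which $\re Z_t\leq1/v+2B$. Since $\re\Delta_t\geq-2B$, we have $Z_\tau\in W_v$ on $\{\tau<\infty\}$. By Lemma~\ref{drift}, $f(Z_t)$ is a bounded supermartingale between $\sigma_R$ and $\tau$, and on $\{\tau=\infty\}$ its limit is $0$. Hence
\[ \Pr[\tau<\infty]\,\inf_{W_v}f\leq\sup_{z\in W,\,|z|\geq R}|f(z)| . \]
Letting $R\to\infty$ gives $\liminf_{t\to\infty}\re Z_t\geq1/v$ a.s. Since $v$ can be taken arbitrarily small, $Z_t$ is transient.
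\end{proof}

This also proves Theorem~\ref{main}. For the passage times we adapt the functions $\re(cz^\mu)$ used in \cite{vw,aim}.

\begin{proof}[Proof of Theorem \ref{moments}.]
If $\zeta_j$ is integrable, then $\beta_j=1$ and $0<\delta_j<\pi$. If not, Lemma~\ref{factor}(f) and (g) give $0\leq\delta_j\leq\beta_j\phi<\pi$. In that case $\chi<\beta_j\leq1$, because the other angle is less than $\pi$. So under the hypotheses, $\chi<\beta_1\wedge\beta_2$.

Put $\psi:=(\delta_2-\delta_1)/2$, and note that $|\psi|+\chi\phi/2=\max_j\delta_j-\pi/2<\pi/2$. Take $\mu\neq\chi$ so close to $\chi$ that $0<\mu<\beta_1\wedge\beta_2$ and $|\psi|+\mu\phi/2<\pi/2$. By Lemma~\ref{factor}(d) and (A3), $\Exp|\zeta_j|^\mu<\infty$. Let $\varsigma$ be the sign of $\mu-\chi$. For small $\gamma>0$, choose $u_3\leq u_0$ with $\eps(u_3)\leq\gamma/2$, and define
\[ h(z):=C_1+\int_0^{u_3}\Bigl\{\re\bigl(e^{i\psi}(1-e^{-uz})\bigr)-\varsigma\gamma\bigl(1-e^{-u\re z}\bigr)\Bigr\}\frac{\ud u}{u^{1+\mu}} . \]
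Up to a bounded term, $h(z)$ equals $\mu^{-1}\Gamma(1-\mu)\{\re(e^{i\psi}z^\mu)-\varsigma\gamma(\re z)^\mu\}$. So for $\gamma$ small and $C_1$ large, $h(z)\asymp1+|z|^\mu$ on $W$.

Write $z=Z_t$ and $d_t:=\Exp[h(Z_{t+1})-h(Z_t)\mid\F_t]$. For $z\in\cS_0$, (A2) and (A4) give, as $|z|\to\infty$,
\[ \varsigma d_t\geq\frac\gamma2\int_0^{u_3}e^{-u\re z}\,\Phi_t(u)\frac{\ud u}{u^{1+\mu}}\geq|z|^{\mu-\alpha+o(1)} . \]
For $z\in\cS_j$ with $j=1,2$, (A3) and Potter's bounds \cite[Theorem 1.5.6]{bgt} give
\[ \int_0^{u_3}e^{-uz}A_j(u)\frac{\ud u}{u^{1+\mu}}\sim c_j\,\Gamma(\beta_j-\mu)\,L_j(|z|)\,z^{\mu-\beta_j}. \]
Here $\arg z\to\arg\omega_j$. By \eqref{angles}, the argument of $e^{i\psi}c_j\omega_j^{\mu-\beta_j}$ is $\pm\frac12(\pi+(\chi-\mu)\phi)$. Using Lemma~\ref{factor}(d) for the term containing $\gamma$, we get
\[ d_t=|c_j|\,\Gamma(\beta_j-\mu)\,L_j(|z|)\,|z|^{\mu-\beta_j}\Bigl\{\sin\frac{(\mu-\chi)\phi}2+O(\gamma)+o(1)\Bigr\}. \]
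Fix $\gamma$ small. Since $\beta_j<\alpha$, we conclude that for each $\alpha'>\alpha$ and all large $r$,
\begin{equation}
\label{hdrift}
\varsigma d_t\geq|Z_t|^{\mu-\alpha'}\quad\text{on }\{|Z_t|>r\}.
\end{equation}

For (i), take $\mu<\chi$, and let $\sigma_R$ be as in the previous proof. Optional stopping and \eqref{hdrift} give $\Pr[\sigma_R<\tau_r]\leq CR^{-\mu}$ and $\Exp[\tau_r\wedge\sigma_R]\leq CR^{\alpha'-\mu}$. With $R=t^{1/\alpha'}$, Markov's inequality yields $\Pr[\tau_r>t]\leq Ct^{-\mu/\alpha'}$. Taking $\mu$ close to $\chi$ and $\alpha'$ close to $\alpha$ proves (i).

For (ii), take $\mu>\chi$. Since $\tau_r$ is non-increasing in $r$, we may suppose that $r$ is large, so that $h(Z_{t\wedge\tau_r})$ is a submartingale. Suppose that $\sup_{t\leq\tau_r}|Z_t|^\mu$ were integrable. Then $\tau_r<\infty$ a.s., by (A0), and $h(Z_0)\leq\sup_{|z|\leq r}h(z)$, which is false for large $|Z_0|$. Hence
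\begin{equation}
\label{maxinf}
\int_{2r}^\infty R^{\mu-1}\,\Pr[\sigma_R<\tau_r]\,\ud R=\infty .
\end{equation}

It remains to show that returning from distance $R$ takes a long time. There is a real-linear functional $l$, positive on $W\setminus\{0\}$, such that $\Exp[l(\zeta_j)]\in(0,\infty]$ for both $j$. Indeed, a non-integrable side imposes no constraint. The wedge and whichever means exist lie in a sector of angle less than $\pi$, because $\delta_j<\pi$ and $\delta_1+\delta_2-\phi<\pi$; the last inequality is $\chi<1$. It follows that $\Exp[e^{-ul(\zeta_j)}]\leq1$ for small $u$.

In the interior the drift is zero (Remark~\ref{rmk:drift}) and $|\Delta_t|\leq C(1+|\re\Delta_t|)$. Since $e^{-s}-1+s\asymp|s|\wedge s^2$ for $s$ bounded below, we have there
\[ \Exp[e^{-ul(\Delta_t)}-1\mid\F_t]\leq C(\Phi_t(u)+u^2)=u^{\alpha+o(1)} . \]
Take $u=C_2/R$, with $C_2$ a large constant. For large $R$, the process $e^{-ul(Z_t)}$ is at most $1/8$ at time $\sigma_R$, is at least $1/2$ at time $\tau_r$, and has drift at most $R^{-\alpha+o(1)}$ in between. Let $0<\alpha''<\alpha$. On $\{\sigma_R<\tau_r\}$, optional stopping gives
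\[ \Pr[\tau_r-\sigma_R\leq R^{\alpha''}\mid\F_{\sigma_R}]\leq2\bigl(\tfrac18+R^{\alpha''-\alpha+o(1)}\bigr)\leq\tfrac12 . \]
So $\Pr[\tau_r>R^{\alpha''}]\geq\frac12\Pr[\sigma_R<\tau_r]$ for large $R$, and \eqref{maxinf} gives $\Exp[\tau_r^{\mu/\alpha''}]=\infty$. Taking $\mu$ close to $\chi$ and $\alpha''$ close to $\alpha$ proves (ii).
\end{proof}

\section{Proofs for Section \ref{sec:appl}}
\label{sec:proofs2}

\begin{proof}[Proof of Proposition \ref{verify}.]
Let $\Psi(q)$ be the left-hand side of \eqref{root}. It is continuous on the closed upper half-plane and analytic inside. For $q\geq0$ it is positive. For $q<0$ it equals $P_1+e^{i\pi\alpha}P_2$ with $P_1,P_2\geq0$, and these are not both zero because $\varpi$ is not a point mass. So on the real line $\Psi$ has no zeros, and its argument stays in $[\pi\alpha-2\pi,0]$. At infinity, $\Psi(q)\sim q^\alpha\int w_2^\alpha\,\varpi(\ud w)$. The argument of $\Psi$ therefore increases by $2\pi-\pi\alpha$ along the real line and by $\pi\alpha$ along a large semicircle, in the limit. By the argument principle there is exactly one root.

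Let $\cS_1$ and $\cS_2$ be the two open rays of $\partial W$, $\cC:=\{0\}$ and $B:=1\vee k$. Then (A0) and (A1) follow from (B0), since an irreducible chain on an infinite set a.s.\ leaves every finite set. Put $\Delta:=\Theta\xi_0$ and $\varphi(w):=e^{-w}-1+w$. In the interior,
\[ \Exp[e^{-u\Delta}-1]=\Exp[\varphi(u\Delta)],\qquad \Phi_t(u)=\Exp[\varphi(u\re\Delta)]>0 . \]
Define
\[ \eps(u):=u+\sup_{0<v\leq u}\frac{|\Exp[\varphi(v\Delta)]|}{\Exp[\varphi(v\re\Delta)]}. \]

Under (B1), $\Exp[\Delta^2]=2s_1^2(\cos\phi+\varrho)=0$. Taylor's formula gives $\Phi_t(u)\asymp u^2$ and
\[ \eps(u)\leq u+C\,\Exp\bigl[|\Delta|^2(1\wedge u|\Delta|)\bigr]. \]
This tends to $0$ as $u\to0$, and under (B1$'$) it satisfies \eqref{dini}, by Fubini's theorem.

Under (B2) we use the bound $|\varphi(w)|\leq C(|w|\wedge|w|^2)$, valid for $\re w$ bounded below. Regular variation, with Karamata's theorem \cite{bgt} to control small and large values, gives
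\[ \frac{\Exp[\varphi(u\Delta)]}{\Pr[|\xi_0|>1/u]}\to\int\!\!\int_0^\infty\varphi(s\Theta w)\frac{\alpha\,\ud s}{s^{1+\alpha}}\,\varpi(\ud w)=\alpha\Gamma(-\alpha)\int(\Theta w)^\alpha\,\varpi(\ud w). \]
The limit is $0$ by \eqref{root}, since $\Theta w=\omega_1(w_1+qw_2)$. With $\re\Delta$ in place of $\Delta$, the limit is $\alpha\Gamma(-\alpha)\int(\re\Theta w)^\alpha\,\varpi(\ud w)>0$. This proves (A2) and (A4).

Under (B2$'$) we may suppose that $\alpha+\gamma<2$. Since $|\varphi'(w)|\leq C(1\wedge|w|)$, replacing $\xi_0$ by $Rw$ changes $\Exp[\varphi(u\Delta)]$ by $O(u^2)$. Also
\[ \Exp[\varphi(uR\,\Theta w)]=\int\!\!\int_0^\infty u\,\Theta w\,\varphi'(ur\,\Theta w)\,\Pr[R>r]\,\ud r\,\varpi(\ud w). \]
The term $cr^{-\alpha}$ of the tail contributes $0$, by \eqref{root}, and the remainder contributes $O(u^{\alpha+\gamma})$. As $\Phi_t(u)\asymp u^\alpha$, we get $\eps(u)=O(u^\gamma)$, and \eqref{dini} holds.
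\end{proof}

Theorem~\ref{quarter} follows at once, since for an irreducible chain on a subset of the lattice the notions of recurrence and transience in Section~\ref{sec:results} are the usual ones.

\begin{proof}[Proof of Corollary \ref{cases}.]
For (i), let $S_n$ be a sum of $n$ independent copies of $kN_1$, and let $\nu:=\sum_{n\geq1}n^{-1}\Pr[S_n\in\cdot\,]$. Then $-\log A_1(u)=\hat\nu(u\omega_2)$. The concavity argument in the proof of Lemma~\ref{factor} shows that $\nu$ is moderate. By Lemma~\ref{moderate},
\[ \frac1\phi\int_u^{u_0}\arg A_1(v)\dl v=\frac12\nu[0,1/u]+O(1)=-\frac12\log|A_1(u)|+O(1), \]
and $|A_1(u)|\asymp e^{-\hat\nu(u)}=1-\Exp[e^{-ukN_1}]\asymp u\,m_1(1/u)$. Side 2 is symmetric. Hence
\[ D(u)\asymp\frac{u^{p-2}}{m_1(1/u)\,m_2(1/u)}, \]
and \eqref{test} becomes \eqref{perp}.

For (ii), we have $A_j(u)/u=\Exp\zeta_j+O(\Exp[|\zeta_j|(1\wedge u|\zeta_j|)])$, and the error is integrable against $\ud u/u$ at $0$. So $D(u)\asymp u^{-\chi}$, and \eqref{test} holds if and only if $\chi\geq0$.

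For (iii), combining \eqref{Qsize}, \eqref{QD} and Lemma~\ref{factor}(g) gives $D(u)\leq u^{p-2+o(1)}$. Since $p>2$, \eqref{test} fails.
\end{proof}

\begin{proof}[Proof of Proposition \ref{example}.]
Here $k=1$ and $\phi=\pi/2$, so $\omega_2=i\omega_1$. As $u\to0$,
\[ 1-\Exp[e^{-u\omega_2N}]=u\omega_2\int_0^\infty e^{-u\omega_2x}\,\Pr[N>x]\,\ud x=u\omega_2\left(1-\frac{b+o(1)}{\log(1/u)}\right). \]
Therefore
\[ A_1(u)=u\omega_1\left(1+i-\frac{ib+o(1)}{\log(1/u)}\right),\qquad A_2(u)=-i\sqrt2\,u+O(u^2). \]
Thus $\arg A_1(u)=-(b+o(1))/(2\log(1/u))$ and $\arg A_2(u)=-\pi/2+O(u)$. Substituting in \eqref{Ddef} gives $D(u)=(\log(1/u))^{-b/\pi+o(1)}$, and the result follows from Theorem~\ref{quarter}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{aim} S. Aspandiiarov, R. Iasnogorodski, and M. Menshikov, Passage-time moments for nonnegative stochastic processes and an application to reflected random walks in a quadrant, {\em Ann. Probab.} {\bf 24} (1996) 932--960.

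\bibitem{afm} I.M. Asymont, G. Fayolle, and M.V. Menshikov, Random walks in a quarter plane with zero drifts: transience and recurrence, {\em J. Appl. Probab.} {\bf 32} (1995) 941--955.

\bibitem{bgt} N.H. Bingham, C.M. Goldie, and J.L. Teugels, {\em Regular Variation}, Cambridge University Press, 1987.

\bibitem{bremont} J. Br\'emont, On homogeneous and oscillating random walks on the integers, {\em Probab. Surv.} {\bf 20} (2023) 87--112.

\bibitem{bm} K. Burdzy and D. Marshall, Hitting a boundary point with reflected Brownian motion, {\em S\'eminaire de Probabilit\'es XXVI}, Lecture Notes in Math. 1526, Springer, 1992, 81--94.

\bibitem{cf} K.L. Chung and W.H.J. Fuchs, On the distribution of values of sums of random variables, {\em Mem. Amer. Math. Soc.} {\bf 6} (1951).

\bibitem{cb} J.W. Cohen and O.J. Boxma, {\em Boundary Value Problems in Queueing System Analysis}, North-Holland, 1983.

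\bibitem{dmw} C. da Costa, M. Menshikov, and A. Wade, Passage-times for partially-homogeneous reflected random walks on the quadrant, arXiv:2307.07458.

\bibitem{erickson} K.B. Erickson, The strong law of large numbers when the mean is undefined, {\em Trans. Amer. Math. Soc.} {\bf 185} (1973) 371--381.

\bibitem{fim} G. Fayolle, R. Iasnogorodski, and V. Malyshev, {\em Random Walks in the Quarter Plane}, 2nd ed., Springer, 2017.

\bibitem{fmm} G. Fayolle, V.A. Malyshev, and M.V. Menshikov, Random walks in a quarter plane with zero drifts. I. Ergodicity and null recurrence, {\em Ann. Inst. H. Poincar\'e Probab. Statist.} {\bf 28} (1992) 179--194.

\bibitem{hmmw} O. Hryniv, I.M. MacPhee, M.V. Menshikov, and A.R. Wade, Non-homogeneous random walks with non-integrable increments and heavy-tailed random walks on strips, {\em Electron. J. Probab.} {\bf 17} (2012), no.~59.

\bibitem{kemperman} J.H.B. Kemperman, The oscillating random walk, {\em Stochastic Process. Appl.} {\bf 2} (1974) 1--29.

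\bibitem{kesten} H. Kesten, The limit points of a normalized random walk, {\em Ann. Math. Statist.} {\bf 41} (1970) 1173--1205.

\bibitem{kingman} J.F.C. Kingman, The ergodic behaviour of random walks, {\em Biometrika} {\bf 48} (1961) 391--396.

\bibitem{malyshev} V.A. Malyshev, Classification of two-dimensional positive random walks and almost linear semimartingales, {\em Soviet Math. Dokl.} {\bf 13} (1972) 136--139.

\bibitem{rf} B.A. Rogozin and S.G. Foss, Recurrency of an oscillating random walk, {\em Theory Probab. Appl.} {\bf 23} (1978) 155--162.

\bibitem{spitzer} F. Spitzer, {\em Principles of Random Walk}, 2nd ed., Springer, 1976.

\bibitem{vw} S.R.S. Varadhan and R.J. Williams, Brownian motion in a wedge with oblique reflection, {\em Comm. Pure Appl. Math.} {\bf 38} (1985) 405--443.

\bibitem{williams} R.J. Williams, Recurrence classification and invariant measure for reflected Brownian motion in a wedge, {\em Ann. Probab.} {\bf 13} (1985) 758--778.

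\end{thebibliography}
\end{document}
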